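\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}

\begin{document}

\title{Limits of Hidden Level Repulsion: Exact Small-Spacing Laws\\
for Excitons in Disordered Molecular Aggregates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluorescence line narrowing experiments on $J$-aggregates suggest a Wigner-Dyson law for the spacing $\omega$ of overlapping exciton levels, but they do not fix its behavior at $\omega\to0$. We determine this behavior rigorously for the Frenkel chain with dipolar coupling $J/r^3$ and Gaussian disorder of any strength. For each fixed length $N\ge3$, the spacing density probed by the fluorescence vanishes linearly. In long chains the repulsion is confined to $\omega\sim J/N^3$, and above this scale the density grows as $\omega^{-1/3}$ with decreasing spacing. We obtain exact expressions for both amplitudes and for the finite-size crossover.
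\end{abstract}

\maketitle

Whether an excitation travels along a molecular wire or is lost on the way depends on a small number of states near the bottom of the exciton band. This holds for photosynthetic antennae and for their synthetic counterparts, the linear $J$-aggregates of cyanine dyes. The arrangement of these states is therefore a basic question of molecular optics.

Static disorder localizes the band-edge states and spreads them into a Lifshits tail. Distant states have nearly independent energies. States that share a localization segment appear in simulations as doublets, a nodeless $s$-like state below a $p$-like partner, in which small spacings are rare \cite{MM}. Phonon-assisted relaxation requires spatial overlap, so selectively excited fluorescence is sensitive to this hidden structure \cite{MMK}. Augulis \emph{et al.} \cite{Augulis} measured the red-shifted fluorescence of pseudoisocyanine aggregates and divided it by the phonon spectral density. Their curve resembles a Wigner-Dyson distribution. They left open whether it vanishes linearly at zero spacing, as that distribution requires.

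Theory offers two competing mechanisms. A degeneracy of a real symmetric matrix generically imposes two conditions \cite{vNW}, which suggests linear repulsion. On the other hand, distant localized states can hybridize into resonant pairs with large overlap and small splitting \cite{Mott,Levitov}. Such pairs govern wave function correlations in short-range wires \cite{GDP,Ivanov} and give power laws on random regular graphs \cite{TM}. The work closest to ours is that of Titum, Quito, and Syzranov \cite{TQS}, who computed the unweighted level correlator for power-law hopping in a strong-disorder, two-site approximation. They found the finite-size scale (here $J/N^3$), a correction to Poisson statistics above it (here $\propto\omega^{-1/3}$), and linear repulsion below it. Their linear term comes from zeros of the bare coupling, which a chain of parallel dipoles does not have, and $J$-aggregates are weakly disordered. On the rigorous side, Minami's inequality \cite{Minami} bounds the density of close pairs and has been used to bound their contribution to the conductivity \cite{KLM}. It gives neither a repulsion exponent nor an amplitude.

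Here we settle the question of Ref.~\cite{Augulis} for the model used there, at every disorder strength. The spacing density $P_N(\omega)$ seen in fluorescence obeys, in the integrated sense specified below,
\[
P_N(\omega)\simeq c_N\,\omega\quad(N\ge3\text{ fixed},\ \omega\to0),\qquad
P_N(\omega)\simeq A\,\omega^{-1/3}\quad(J/N^{3}\ll\omega\to0),
\]
with $0<c_N,A<\infty$. Thus the linear law holds in every finite aggregate, but it does not survive in the long-chain limit.

We first specify the model and the observable. Set $J=1$. On the sites $1,\dots,N$ let $H=V+T$, where $T_{mn}=-|m-n|^{-3}$ for $m\ne n$ and $T_{nn}=0$. The site energies $V_n$ are independent centered Gaussians with density $p$ and standard deviation $\sigma>0$. We write $\EE$ for the disorder average, $E_1\le\dots\le E_N$ for the levels, and $\varphi_\nu$ for the real normalized eigenvectors. Transition dipoles and overlaps are
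\[
d_\nu=\Big|\sum_n\varphi_\nu(n)\Big|,\qquad I_{\mu\nu}=\sum_n\varphi_\mu(n)^2\varphi_\nu(n)^2 .
\]
In the zero-temperature rate equations of Ref.~\cite{MMK}, state $\nu$ is pumped at a rate proportional to $d_\nu^2$ and radiates at the rate $\gamma_0d_\nu^2$. It relaxes to a lower state $\mu$ at the rate $S(E_\nu-E_\mu)I_{\mu\nu}$, where $S$ is the phonon spectral density. Allowing a nonradiative rate $\gamma_1\ge0$, the emission yield is $\eta(d)=\gamma_0d^2/(\gamma_0d^2+\gamma_1)$. To first order in $S$, the steady-state emission at a red shift $\omega$ from the exciting line is proportional to $S(\omega)P_N(\omega)$, where
\begin{equation}
M_N(\omega)=\int_0^\omega P_N(\omega')\,d\omega'
=\frac1N\,\EE\sum_{\mu<\nu}\chi(E_\nu)\,w_{\mu\nu}\,\one\{E_\nu-E_\mu\le\omega\},\qquad
w_{\mu\nu}=\eta(d_\mu)\eta(d_\nu)I_{\mu\nu}.
\label{M}
\end{equation}
Here $\chi$ weights the excitation energies. Hence $P_N$ is the function obtained by dividing the one-step relaxation signal by $S$.

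The weight $\chi\ge0$ may be any nonzero continuous function of compact support, however narrow. The yield $\eta$ may be any continuous function with $0\le\eta\le1$ that is positive for $d>0$. The case $\gamma_1=0$ is $\eta\equiv1$. Our theorems concern $M_N$, and so describe $P_N$ averaged over any bin $[\omega,(1+a)\omega]$ with fixed $a>0$. Constants $C$ may depend on $\sigma$ and $\chi$ and may change from line to line.

For a finite set $\Lambda\subset\mathbb Z$, let $G_\Lambda(z)=(H_\Lambda-z)^{-1}$ be the resolvent of the restricted Hamiltonian, extended by zero. Let $\delta_n$ be the unit vector at site $n$, and put $(f,g)=\sum_nf(n)g(n)$. We use three standard facts \cite{Minami,AM,AW}. Each holds uniformly in the site energies that are not integrated.

(a) \emph{Spectral averaging.} The vector $\psi=\delta_x-G_{\Lambda\setminus\{x\}}(E)T\delta_x$ is an eigenvector of $H_\Lambda$ at energy $E$ exactly when $V_x=v=E-(T\psi)(x)$. Since $\partial E_\mu/\partial V_x=\varphi_\mu(x)^2$, every $g\ge0$ that is even in its second argument satisfies
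\begin{equation}
\int dV_x\,p(V_x)\sum_\mu\varphi_\mu(x)^2g(E_\mu,\varphi_\mu)=\int dE\,p(v)\,g(E,\psi/\|\psi\|_2).
\label{SA}
\end{equation}
The same identity holds with $p$ replaced by $1$.

(b) \emph{Minami's inequality.} Put $\Delta_{\mu\nu}=\varphi_\mu(x)\varphi_\nu(y)-\varphi_\mu(y)\varphi_\nu(x)$. For $\mu\ne\nu$ one has $\sum_{x<y}\Delta_{\mu\nu}^2=1$. For every interval $\mathcal I$,
\begin{equation}
\int dV_x\,dV_y\sum_{\mu<\nu:\ E_\mu,E_\nu\in\mathcal I}\Delta_{\mu\nu}^2\le\pi^2|\mathcal I|^2 .
\label{Min}
\end{equation}
This follows by the Cauchy-Binet formula from Minami's bound $\int dV_xdV_y\det\operatorname{Im}G(z)|_{\{x,y\}}\le\pi^2$.

(c) \emph{A priori bound.} For $0<s<1$, the average of $|G_\Lambda(x,y;z)|^s$ over independent $V_x,V_y$ with bounded densities is at most a constant that depends only on $s$ and the density bound.

Both laws will come from eliminating all sites except a pair $x<y$. Let $H'$ and $G'$ refer to the chain without $x$ and $y$. For $i,j\in\{x,y\}$ define
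\[
\psi_j(z)=\delta_j-G'(z)T\delta_j,\qquad \Sigma_{ij}(z)=z\delta_{ij}-(T\psi_j(z))(i),\qquad \hat V=\operatorname{diag}(V_x,V_y).
\]
The $\psi_j$ and $\Sigma$ do not depend on $V_x,V_y$, and $(H-z)\psi_j=\sum_i(\hat V-\Sigma)_{ij}\delta_i$. The $\{x,y\}$ block of the full resolvent is $(\hat V-\Sigma)^{-1}$, and $\operatorname{Im}\Sigma\ge\operatorname{Im}z$ in the upper half plane. If $E_\mu$ is not a level of $H'$, then
\begin{equation}
\varphi_\mu=\varphi_\mu(x)\psi_x(E_\mu)+\varphi_\mu(y)\psi_y(E_\mu),\qquad
(\hat V-\Sigma(E_\mu))\,\varphi_\mu|_{\{x,y\}}=0 .
\label{eig}
\end{equation}
The resolvent identity gives
\begin{equation}
\psi_j(z)-\psi_j(E)=(z-E)G'(z)\psi_j(E),\qquad
\Sigma_{ij}(z)-\Sigma_{ij}(E)=(z-E)\,(\psi_i(z),\psi_j(E)).
\label{res}
\end{equation}
We call $t=\Sigma_{xy}(E)$ the effective coupling. Unless another argument is shown, $\psi_j$ means $\psi_j(E)$.

\medskip
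We begin with an aggregate of fixed length. Call $(V,E)$ a \emph{regular degeneracy} if $E$ is an exactly twofold level and the pointwise products $f^2-g^2$ and $2fg$ are linearly independent, where $f,g$ is an orthonormal basis of the eigenspace. The corresponding $V$ form an immersed manifold $\mathcal Z$ of codimension two, with surface measure $d\mathcal S$. Let $\bar w$ be the weight $w$ of the pair $f,g$, averaged over rotations of this basis.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $N\ge3$ and $\sigma>0$, one has $M_N(\omega)=\frac12c_N\omega^2+o(\omega^2)$ as $\omega\to0$, where}
\begin{equation}
c_N=\frac{2\pi}N\int_{\mathcal Z}\frac{\chi(E)\,\bar w\,\prod_np(V_n)}{|(f^2-g^2)\wedge 2fg|}\,d\mathcal S,
\qquad 0<c_N<\infty .
\label{cN}
\end{equation}

Counting conditions does not prove this. Only the diagonal of $H$ is random, so the denominator in Eq.~(\ref{cN}) may vanish, and singular degeneracies could dominate. We exclude this with the following estimate. It is an elementary real-variable counterpart of the theorem that irreducible square-free polynomials have rational singularities \cite{BMW}.

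\medskip\noindent\textbf{Lemma 1.} \emph{Let $Q\ne0$ be a real polynomial of degree at most one in each of $u_1,\dots,u_n$. Suppose that for each $k\ge2$ there is $j<k$ with $\partial_jQ\,\partial_kQ-Q\,\partial_j\partial_kQ\not\equiv0$. Then there are $C,\kappa>0$ such that, for $L\ge1$, $\epsilon>0$, and measurable $U\subset[-L,L]^{n-1}$,}
\[
\big|\{u\in[-L,L]\times U:\ |Q(u)|\le\epsilon\}\big|\le CL^C\epsilon\,|U|^\kappa .
\]

\noindent\emph{Proof.} Let $F_k(u_{k+1},\dots,u_n)$ be the vector of coefficients of $Q$ as a polynomial in $u_1,\dots,u_k$. Then $F_0=Q$, and $F_n$ is a nonzero constant. We can write $F_{k-1}=u_k\mathbf a+\mathbf b$ with $F_k=(\mathbf a,\mathbf b)$. For $k\ge2$ we have $\mathbf a\wedge\mathbf b\not\equiv0$. Otherwise, at fixed $u_{k+1},\dots,u_n$, $Q$ would be a function of $u_k$ times a function of the earlier variables, contrary to the hypothesis.

If $|\mathbf b|\le2L|\mathbf a|$, then $|\mathbf a|\ge|F_k|/3L$. If not, then $|F_{k-1}|\ge|F_k|/3$ for all $|u_k|\le L$. In the first case we integrate over the whole line $u_k\mathbf a+\mathbf b$, whose distance from the origin is $|\mathbf a\wedge\mathbf b|/|\mathbf a|$. In the second we use $|\mathbf a\wedge\mathbf b|\le|F_k|^2$. In both cases, for $1<q\le2$,
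\[
\int_{-L}^L|F_{k-1}|^{-q}du_k\le\frac{C_qL}{|F_k|}\Big(\frac{|F_k|}{|\mathbf a\wedge\mathbf b|}\Big)^{q-1}.
\]
A small negative power of a nonzero polynomial has integral at most $CL^C$ over the cube. (Make the polynomial monic in one variable by a linear substitution and factor it.) Apply H\"older's inequality with $q$ close to $1$ and descend from $k=n$. This gives exponents $q_k>1$ with $\int|F_k|^{-q_k}\le CL^C$ for all $k\ge1$.

The same two cases for $k=1$ show that $\{|u_1|\le L:|Q|\le\epsilon\}$ has length at most $6L\epsilon/|F_1|$. Integrating over $U$ and applying H\"older's inequality again proves the claim with $\kappa=1-1/q_1$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 1.} Fix $x<y$ and put $u_n=V_n-E$. Up to sign, $Q_{xy}=-t\det(H'-E)$ is a minor of $H-E$ of order $N-1$. Eliminating its entry $T_{xy}$ gives
\[
Q_{xy}=T_{xy}\det(\operatorname{diag}u+K),\qquad K_{mn}=T_{mn}-T_{my}T_{xn}/T_{xy},\qquad m,n\notin\{x,y\}.
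\]
For $m\ne n$, consider $\partial_mQ\,\partial_nQ-Q\,\partial_m\partial_nQ$. Its leading coefficient in the other variables is $T_{xy}^2K_{mn}K_{nm}$. Join $m$ and $n$ by an edge if this is nonzero. Lemma 1 applies, after ordering the variables, if the resulting graph is connected.

Now $K_{mn}=0$ means $|m-n||x-y|=|m-y||n-x|$. In terms of the distinct nonzero numbers $\zeta_n=(n-x)/(n-y)$, this says $\zeta_m=2\zeta_n$. The missing edges therefore form disjoint paths. If a graph on four or more vertices is disconnected, its missing edges contain a four-cycle or a vertex of degree three. This proves connectedness for $N\ge6$. For four sites with consecutive gaps $g_1,g_2,g_3$, the equality above requires $g_1g_3=g_2(g_1+g_2+g_3)$. This forces $g_1,g_3>g_2$ and a span of at least five, so no edge is missing for $N\le5$.

Next we locate the irregular degeneracies. Let $n_1$ be the site of the first variable. Since $\partial t/\partial V_n=-\psi_x(n)\psi_y(n)$,
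\[
\mathcal R_{xy}:=\det(H'-E)\,\partial_{n_1}Q_{xy}-Q_{xy}\,\partial_{n_1}\det(H'-E)
=\det(H'-E)^2\,\psi_x(n_1)\psi_y(n_1).
\]
This polynomial does not depend on $u_{n_1}$. It is nonzero, as one sees by sending the other variables to infinity. At any degeneracy $Q_{xy}=0$. If also $\mathcal R_{xy}\ne0$, then $H'-E$ is invertible, the eigenspace is spanned by $\psi_x,\psi_y$, and $\psi_x(n_1)\psi_y(n_1)\ne0$. Evaluation at $x,y,n_1$ shows that $\psi_x^2,\psi_y^2,\psi_x\psi_y$ are linearly independent, so the degeneracy is regular. Hence all $\mathcal R_{xy}$ vanish at an irregular degeneracy.

If $E_\nu-E_\mu\le\omega$ and $|E-E_\nu|\le\omega$, then $H-E$ has two singular values at most $2\omega$. Consequently $|Q_{xy}|\le2\omega\|H-E\|^{N-2}$. In Eq.~(\ref{M}), insert
\[
1=\frac1{2\omega}\int_{|E-E_\nu|\le\omega}dE\ \sum_{x<y}\Delta_{\mu\nu}^2 .
\]
Integrate over $V_x,V_y$ by Eq.~(\ref{Min}), and over the remaining energies by Lemma 1. With constants that now depend on $N$, the shell $L-1\le\|V\|_\infty<L$ contributes at most $CL^Ce^{-(L-1)^2/2\sigma^2}\omega^2$. Thus $M_N=O(\omega^2)$.

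Let $U_k$ be the set of $(V,E)$ on which $\|V\|_\infty\ge k$ or $|\mathcal R_{xy}|\le1/k$ for all $x<y$. For fixed $L$, the volume of $\{|\mathcal R_{xy}|\le2/k\}$ in the cube tends to zero as $k\to\infty$. The factor $|U|^\kappa$ in Lemma 1 therefore shows that pairs with $(V,E_\nu)\in U_k$ contribute to $\limsup_{\omega\to0}M_N/\omega^2$ an amount that vanishes as $k\to\infty$.

For $E\in\operatorname{supp}\chi$, the complement of $U_k$ has compact closure, and this closure contains only regular degeneracies. Near each of them the two levels are described, in a smooth basis, by a real symmetric $2\times2$ matrix. Its diagonal difference and doubled off-diagonal element have gradients $f^2-g^2$ and $2fg$ at the degeneracy, so they can serve as transverse coordinates. The spacing is their polar radius, and the eigenbasis rotates by half their polar angle. Integrating over a disk of area $\pi\omega^2$ gives Eq.~(\ref{cN}), with any continuous cutoff whose compact support avoids the irregular degeneracies. Let such cutoffs, equal to $1$ outside $U_k$, increase to $1$. The bounds above then give the stated limit and $c_N<\infty$.

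It remains to show $c_N>0$. For $N=3$, choose the diagonal so that $H-E=-\frac18qq^{\mathsf T}$ with $q=(1,8,1)^{\mathsf T}$. This degeneracy is regular because no component of $q$ vanishes. The eigenspace contains $(8,-1,0)$, which has a nonzero dipole, so $\bar w>0$. For $N>3$, take the other $u_n$ large. The Schur complement on the first three sites then has nearly the same off-diagonal elements, and $u_1,u_2,u_3$ can again be chosen to give it rank one. Regularity and $\bar w>0$ persist. A common shift of all $V_n$ moves $E$ into $\{\chi>0\}$. \hfill$\square$

\medskip
The linear term is not due to the lowest $s$--$p$ doublet of the aggregate. By the Perron-Frobenius theorem $\varphi_1>0$. The ground-state representation, a standard tool for gap bounds \cite{Kaleta}, gives
\[
E_2-E_1=\sum_{x<y}\frac{|T_{xy}|\,\Delta_{12}^2}{\varphi_1(x)\varphi_1(y)}\ge\frac2{(N-1)^3}
\]
in every realization, since $\varphi_1(x)\varphi_1(y)\le\frac12$. The linear term also needs couplings beyond nearest neighbors. Without them $|Q_{1N}|=1$, so every spacing is at least $\|H-E_\nu\|^{2-N}$, and the Gaussian tails make $M_N$ vanish faster than any power.

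\medskip
We now turn to long chains, for which we need a quantitative form of localization. The barrier method goes back to Refs.~\cite{SS,JM}. Jiang and Shi \cite{JS} combined it with a Schur complement and block fractional moments to prove pure point spectrum at any strength of uniform disorder. We claim no novelty for localization itself. We give a short proof along these lines because we need Gaussian disorder and the precise decay exponent. Write $[n]=1+|n|$ and $k(n)=[n]^{-3}$.

\medskip\noindent\textbf{Lemma 2.} \emph{For $2/3<s<1$ and $z$ in a bounded set, $\EE|G_\Lambda(x,y;z)|^s\le C_s\,k(x-y)^s$, uniformly in the finite set $\Lambda$.}

\medskip\noindent\emph{Proof.} We use repeatedly the convolution bounds $k*k\le Ck$ and $k^s*k^s\le Ck^s$. Call a site high if $|V_n|>\Theta$, and low otherwise. For large fixed $\Theta$, a Neumann series bounds the resolvent $G_h$ of the high sites of $\Lambda$ by $Ck(m-n)$. Eliminating these sites leaves the hopping $\tilde T=T-TG_hT$, which obeys the same bound, and a resolvent $\tilde G$ on the low sites. Since
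\[
G_\Lambda=G_h+(1-G_hT)\,\tilde G\,(1-TG_h),
\]
it suffices to prove the estimate for $\tilde G$.

Divide $\mathbb Z$ into cells of length $3L$. Call a cell good if its middle third contains $\ell$ consecutive high sites. Choose $L\ge\ell$ so that this has probability at least $1/2$. Cut the chain at the first such run in each good cell. For a good cell $i$, let $i+Y_i$ be the next good cell, and let the block $B_i$ consist of the low sites of $\Lambda$ between the two cuts. For other cells put $Y_i=0$ and $B_i=\emptyset$. For $i\ne j$ we claim that
\[
\kappa_{ij}:=\sum_{m\in B_i,\,n\in B_j}k(m-n)^s\le C\ell^{2-3s}\,(Y_iY_j)^4\,k(i-j)^s .
\]
Adjacent blocks, with $j=i+Y_i$, are separated by $\ell$ sites, so $\kappa_{ij}\le C\ell^{2-3s}$. For $j>i+Y_i$, the blocks have at most $4LY_i$ and $4LY_j$ sites, and their distance is at least $2L(j-i-Y_i)\ge L(j-i)/Y_i$. This proves the claim. Also, if $x$ lies in cell $i_x$, then $\one\{x\in B_i\}\le8Y_i^3k(i-i_x)^s$.

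Condition on the set of high sites and on their energies. The low energies remain independent, with a bounded density. Let $\tilde G_\Omega$ be the effective resolvent restricted to a union $\Omega$ of blocks. It is a submatrix of the true resolvent on $\Omega$ together with the high sites of $\Lambda$, so fact (c) applies to it. For $x\in B_i\subset\Omega$ and $y\in\Omega\setminus B_i$,
\[
\tilde G_\Omega(x,y)=-\sum_{m\in B_i,\ n\in\Omega\setminus B_i}\tilde G_\Omega(x,m)\,\tilde T_{mn}\,\tilde G_{\Omega\setminus B_i}(n,y).
\]
The last factor does not depend on $V_x,V_m$. Averaging over them and iterating bounds the conditional mean of $|\tilde G(x,y)|^s$ by
\[
\sum_{r\ge0}C^{r+1}\sum_{i_0,\dots,i_r\ \text{distinct}}\one\{x\in B_{i_0}\}\,\kappa_{i_0i_1}\cdots\kappa_{i_{r-1}i_r}\,\one\{y\in B_{i_r}\}.
\]
Each $Y_{i_a}$ enters with power at most $8$. A term vanishes unless all the selected cells are good. In that case the $Y_{i_a}$ depend on disjoint sets of cells and are dominated by independent geometric variables of parameter $1/2$. Thus $\EE\prod_aY_{i_a}^8\le C^{r+1}$, with $C$ independent of $\ell$. The average of the series is at most $C\sum_r(C\ell^{2-3s})^rk(i_x-i_y)^s$. For large fixed $\ell$ this converges and is at most $Ck(x-y)^s$. \hfill$\square$

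\medskip
We write $X\prec b$ if $\EE|X/b|^\kappa\le C$ for some $\kappa>0$, uniformly in the sites, the volume, and bounded energies. By H\"older's inequality this relation is preserved under products, without any independence. Put $\|f\|_{(x)}=\sup_n[n-x]^{3/2}|f(n)|$, so that $\|f\|_1\le C\|f\|_{(x)}$.

For $\psi=\delta_x-G_\Lambda T\delta_x$ with $x\notin\Lambda$, Lemma 2 gives
\begin{equation}
\EE|\psi(n)|^s+\EE|(T\psi)(n)|^s\le C_s\,k(n-x)^s .
\label{decay}
\end{equation}
Taking $s=0.9$ and summing over sites, we obtain $\|\psi\|_{(x)}\prec1$ and $\sum_{m,n}|G_\Lambda(m,n;z)|[n-x]^{-3/2}\prec1$. With $R=y-x$, Eqs.~(\ref{res}) and (\ref{decay}) then yield
\begin{equation}
\|\psi_j\|_1\prec1,\qquad \|\psi_j(z)-\psi_j(E)\|_1\prec|z-E|,\qquad
\|\psi_x\psi_y\|_1\prec R^{-3/2},\qquad \EE|t|^{2/3}\le CR^{-2}.
\label{tame}
\end{equation}

Let $\psi_x^\ell$ be the vector $\psi$ for the punctured box $\Lambda=\{0<|n-x|\le\ell\}$. Let $\rho_x$ be the part of $T\psi_x^\ell$ outside the box. By Eq.~(\ref{decay}), $\EE\|\rho_x\|_{(x)}^{0.9}\le C\ell^{-0.35}$, so $\|\rho_x\|_{(x)}\prec\ell^{-1/3}$. For any larger $\Lambda\not\ni x$ one has $\psi=\psi_x^\ell-G_\Lambda\rho_x$, and therefore
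\begin{equation}
\|\psi-\psi_x^\ell\|_1\prec\ell^{-1/3}.
\label{loc}
\end{equation}
In particular, $\psi_0^\ell$ converges in probability, in the norm $\|\cdot\|_1$, to a vector $\Psi_E$ of the infinite chain. Define
\[
d=\frac{|\sum_n\Psi_E(n)|}{\|\Psi_E\|_2},\qquad I=\frac{\|\Psi_E\|_4^4}{\|\Psi_E\|_2^4},\qquad
\langle g\rangle_E=\EE\big[p\big(E-(T\Psi_E)(0)\big)\,g(d,I)\big].
\]
By Eq.~(\ref{SA}), $\langle g\rangle_E$ is the density of states per site, weighted by a function $g$ of the transition dipole and the inverse participation ratio. We write $\dl\cdot\dr_E$ for the product of two such measures, with variables $(d_1,I_1)$ and $(d_2,I_2)$. Two distant states mixed by the angle $\theta/2$ have the weight
\[
w_\theta=\tfrac14(I_1+I_2)\sin^2\theta\ \,
\eta\big(d_1\sin\tfrac\theta2+d_2\cos\tfrac\theta2\big)\,
\eta\big(|d_1\cos\tfrac\theta2-d_2\sin\tfrac\theta2|\big).
\]
With $(a)_+=\max(a,0)$, our principal result reads as follows.

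\medskip\noindent\textbf{Theorem 2.} \emph{For every $\sigma>0$, as $\omega\to0$ and uniformly in $N$,}
\begin{equation}
M_N(\omega)=\int_0^\omega N\,\Phi(N^3\omega')\,d\omega'+o(\omega^{2/3}),
\label{main}
\end{equation}
\emph{where}
\begin{equation}
\Phi(X)=\int dE\,\chi(E)\,\Big\langle\!\!\Big\langle\int_0^\pi\frac{w_\theta\,d\theta}{3\sin\theta}\ r\,(1-r)_+\Big\rangle\!\!\Big\rangle_E,
\qquad r=\Big(\frac{2d_1d_2}{X\sin\theta}\Big)^{1/3}.
\label{Phi}
\end{equation}
\emph{The function $\Phi$ tends to zero as $X\to0$, and $X^{1/3}\Phi(X)\to A$ as $X\to\infty$, with}
\begin{equation}
A=\int dE\,\chi(E)\,\Big\langle\!\!\Big\langle(2d_1d_2)^{1/3}\int_0^\pi\frac{w_\theta\,d\theta}{3\sin^{4/3}\theta}\Big\rangle\!\!\Big\rangle_E,\qquad 0<A<\infty .
\label{A}
\end{equation}
\emph{In particular, $M_N(\omega)=(\frac32A+o(1))\,\omega^{2/3}$ whenever $\omega\to0$ and $N^3\omega\to\infty$. For $\eta\equiv1$,}
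\[
A=\frac{\sqrt\pi\,\Gamma(5/6)}{2^{2/3}\,\Gamma(1/3)}\int dE\,\chi(E)\,\langle d^{1/3}\rangle_E\,\langle I\,d^{1/3}\rangle_E .
\]

The proof assigns each pair of levels to pairs of sites through $\sum_{x<y}\Delta_{\mu\nu}^2=1$. This gives the exact decomposition
\begin{equation}
M_N=\frac\omega N\sum_{x<y}\int dE\,m_{xy}(E),\qquad
m_{xy}=\frac1{\omega^2}\,\EE\sum_{\mu<\nu}\Delta_{\mu\nu}^2\,w_{\mu\nu}\,\chi(E_\nu)\,
\one\{0\le E_\nu-E\le\omega,\ E_\nu-E_\mu\le\omega\}.
\label{dec}
\end{equation}
Only bounded $E$ contribute, and both levels lie in $\mathcal I=[E-\omega,E+\omega]$. By Eq.~(\ref{Min}), $m_{xy}\le C$. The same bound holds conditionally on the \emph{background}, by which we mean all site energies except $V_x,V_y$. Rare backgrounds can therefore be discarded, although the resonances that we are counting are themselves rare.

\medskip\noindent\textbf{Lemma 3.} \emph{(i) There is $\delta>0$ such that $m_{xy}\le C[(\omega R^3)^{-2/3}+\omega^\delta]$ whenever $\omega R^3\ge1$.}

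\emph{(ii) Suppose that $\omega\to0$, that $\omega R^3\to\xi^3\in(0,\infty)$, and that the distances of $x$ and $y$ from the chain ends diverge. Then}
\[
m_{xy}(E)\to m(E,\xi)=\chi(E)\,\Big\langle\!\!\Big\langle\int du\ \one\{\lambda\le1\}\,w_\theta\Big\rangle\!\!\Big\rangle_E,
\qquad \lambda\cos\theta=u,\quad\lambda\sin\theta=\frac{2d_1d_2}{\xi^3},\quad\lambda\ge0 .
\]

\noindent\emph{Proof.} In both cases $\omega R^3$ is bounded below. The exponent $\delta>0$ may decrease from line to line.

\emph{Good backgrounds.} Let $\mathcal B\subset\mathcal I$ consist of the levels of $H'$ in $\mathcal I$ and the energies $E'$ at which $\|\psi_j(E')-\psi_j(E)\|_1>\omega^{1/2}$ for $j=x$ or $y$. Equation~(\ref{tame}) and Fubini's theorem give $\EE|\mathcal B|\le C\omega^{1+2\delta_0}$ for some $\delta_0>0$. Put $K=\omega^{-b}$ with $b=\min(\delta_0/8,1/100)$. Call the background good if
\[
|\mathcal B|\le\omega^{1+\delta_0},\quad \|\psi_j\|_1\le K,\quad |t|\le K\omega,\quad
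\|\psi_x\psi_y\|_1\le K\omega^{1/2},\quad \|\psi_j(E+i\omega)-\psi_j\|_1\le\omega^{1/2}.
\]
By Eq.~(\ref{tame}) and Markov's inequality, the other backgrounds have probability $O(\omega^\delta)$. They contribute $O(\omega^\delta)$ to $m_{xy}$. From now on the background is good.

\emph{Levels in $\mathcal B$.} Put $\pi_j(\mathcal B)=\sum_{E_\mu\in\mathcal B}\varphi_\mu(j)^2$, and define $\pi_j(\mathcal I)$ likewise. At $z=E+i\omega$,
\[
\pi_y(\mathcal I)\le\min\Big(1,\ 2\omega\operatorname{Im}\frac1{V_y-g}\Big),\qquad
g=\Sigma_{yy}(z)+\frac{\Sigma_{xy}(z)^2}{V_x-\Sigma_{xx}(z)} .
\]
Equation~(\ref{res}) and $\operatorname{Im}\Sigma_{xx}(z)\ge\omega$ give $|g-\Sigma_{yy}(E)|\le CK^4\omega$ for every $V_x$. Hence $\int dV_y\sup_{V_x}\pi_y(\mathcal I)\le CK^4\omega$. Fact (a) gives $\int dV_x\,\pi_x(\mathcal B)=|\mathcal B|$. The same bounds hold with $x$ and $y$ exchanged. Since $\Delta_{\mu\nu}^2\le2\varphi_\mu(x)^2\varphi_\nu(y)^2+2\varphi_\mu(y)^2\varphi_\nu(x)^2$, we obtain
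\begin{equation}
\int dV_x\,dV_y\sum_{E_\mu\in\mathcal B,\ E_\nu\in\mathcal I}\Delta_{\mu\nu}^2\le CK^4\omega\,|\mathcal B|=O(\omega^{2+\delta}).
\label{bad}
\end{equation}
It remains to consider pairs of \emph{good levels}, those in $\mathcal I\setminus\mathcal B$.

\emph{Reduction to two levels.} Put $a_j=\|\psi_j\|_2\in[1,K]$, $f_j=\psi_j/a_j$, and $\hat a=\operatorname{diag}(a_x,a_y)$. Define
\[
h=\frac1\omega\,\hat a^{-1}\big(\hat V-\Sigma(E)\big)\hat a^{-1}=\begin{pmatrix}e_x&\tau\\ \tau&e_y\end{pmatrix},
\qquad \tau=-\frac t{\omega a_xa_y}.
\]
For each level let $\lambda_\mu=(E_\mu-E)/\omega$ and $c_\mu=(a_x\varphi_\mu(x),a_y\varphi_\mu(y))^{\mathsf T}$. For a good level, Eqs.~(\ref{eig}) and (\ref{res}) give
\[
\|\varphi_\mu-c_\mu^xf_x-c_\mu^yf_y\|_1\le2\omega^{1/2},\qquad hc_\mu=\lambda_\mu c_\mu+O(\omega^{1/3}).
\]
Since $\|f_xf_y\|_1\le K\omega^{1/2}$, the vectors $c_\mu$ of good levels are orthonormal up to $O(\omega^{1/3})$. For small $\omega$ there are thus at most two good levels. If there are two, then
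\begin{equation}
h=\lambda_\mu c_\mu c_\mu^{\mathsf T}+\lambda_\nu c_\nu c_\nu^{\mathsf T}+O(\omega^{1/3}),\qquad
I_{\mu\nu}=(c_\mu^xc_\mu^y)^2\big(\|f_x\|_4^4+\|f_y\|_4^4\big)+O(\omega^{1/3}).
\label{two}
\end{equation}
In particular, $|\tau|=(\lambda_\nu-\lambda_\mu)|c_\mu^xc_\mu^y|+O(\omega^{1/3})$.

\emph{Part (i).} Put $\beta=(|\tau|+\omega^{1/3})^{2/3}$, which depends only on the background. We show that good pairs contribute at most $C\beta$. For $\beta\ge1$ this is Eq.~(\ref{Min}). For $\beta<1$, cover $\mathcal I$ by $O(1/\beta)$ overlapping intervals of length $2\beta\omega$. Then Eq.~(\ref{Min}) shows that pairs with $\lambda_\nu-\lambda_\mu\le\beta$ contribute $O(\beta)$. The other good pairs have $w_{\mu\nu}\le C\beta$ by Eq.~(\ref{two}), so they too contribute $O(\beta)$. Finally, $\EE\beta\le C(\omega R^3)^{-2/3}+\omega^{2/9}$ by Eq.~(\ref{tame}).

\emph{The coupling at large distance.} For part (ii), choose $\ell\to\infty$ with $\ell=o(R)$, such that the boxes around $x$ and $y$ lie in the chain. The vector $(H-E)\psi_y$ is supported on $\{x,y\}$. Pairing it with $\psi_x^\ell$, and using $\psi_y(x)=0$ and $\psi_y=\psi_y^\ell-G'\rho_y$, gives
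\[
-t=(\rho_x,\psi_y)=(\psi_x^\ell,T\psi_y^\ell)-\sum_{m,n}\rho_x(m)G'(m,n)\rho_y(n).
\]
With $D_j=\sum_n\psi_j^\ell(n)$, the first term is $-R^{-3}D_xD_y$ up to an error $\prec\ell R^{-4}$.

In the double sum, one of $|m-x|$, $|m-n|$, $|n-y|$ is at least $R/3$. In the first case $|\rho_x(m)|\le CR^{-3}\|\psi_x^\ell\|_1$, and the remaining sum is $\prec\ell^{-1/3}$. The third case is symmetric. In the second case the sum is bounded by
\[
\|\rho_x\|_{(x)}\|\rho_y\|_{(y)}\sum_{|m-n|\ge R/3}[m-x]^{-3/2}\,|G'(m,n)|\,[n-y]^{-3/2}\prec\ell^{-2/3}R^{-3},
\]
by Lemma 2 with $s=0.9$. Thus $R^3t-D_xD_y\to0$ in probability.

The two boxes are independent. By Eq.~(\ref{loc}), the translated vectors $\psi_x,\psi_y$ therefore converge in law to independent copies of $\Psi_E$. Jointly, $\Sigma_{jj}(E)$ converges to the corresponding $E-(T\Psi_E)(0)$. Choosing the signs of $f_x,f_y$ so that their dipole sums are nonnegative, we also have $\tau\to-d_1d_2/\xi^3$.

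\emph{Part (ii).} The conditional value of $m_{xy}$ is bounded. By the extended continuous mapping theorem, it suffices to find its limit along good backgrounds for which $a_j$, $\|f_j\|_4$, the dipole sums, $\Sigma_{jj}(E)$, and $\tau$ converge. Substitute $V_j=\Sigma_{jj}(E)+\omega a_j^2e_j$. Then
\[
\omega^{-2}\Delta_{\mu\nu}^2\,dV_x\,dV_y=\det(c_\mu,c_\nu)^2\,de_x\,de_y ,
\]
and $p(V_j)$ tends to the weight that appears in $\langle\cdot\rangle_E$. By Eq.~(\ref{two}), a good pair can occur only for bounded $e_x,e_y$. For almost every such point, whenever the pair exists, its scaled energies and its vectors $c$ approach the eigenvalues $\lambda_\pm$ and, up to sign, the unit eigenvectors $c_\pm$ of the limit of $h$. Its determinant squared then tends to $1$, and its weight tends to $w_\theta$ with $u=e_x-e_y$.

We must show that the good pair does exist when $\lambda_\pm\in(-1,1)$. Since $|\mathcal B|=o(\omega)$, we can choose $E_\pm\in\mathcal I\setminus\mathcal B$ with $E_\pm=E+\omega\lambda_\pm+o(\omega)$. The vectors $\phi_\pm=\sum_jc_\pm^j\psi_j(E_\pm)/a_j$ are asymptotically orthonormal, and $\|(H-E_\pm)\phi_\pm\|_2=o(\omega)$ by Eq.~(\ref{res}). The spectral projection $\Pi$ on $\mathcal I$ thus satisfies $\Pi\phi_\pm=\phi_\pm+o(1)$. The Cauchy-Schwarz inequality against $\phi_+\wedge\phi_-$ gives
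\[
\sum_{\mu<\nu:\ E_\mu,E_\nu\in\mathcal I}\det(c_\mu,c_\nu)^2=a_x^2a_y^2\,\|\Pi\delta_x\wedge\Pi\delta_y\|^2\ge1-o(1).
\]
By Eq.~(\ref{bad}), the terms with a level in $\mathcal B$ tend to zero in $L^1(de_xde_y)$. Hence the good pair exists outside a set of $(e_x,e_y)$ whose measure tends to zero.

Bounded convergence now gives the integral of $w_\theta$ over $\{0\le\lambda_+\le1,\ \lambda_+-\lambda_-\le1\}$. In the variables $(e_x+e_y)/2$ and $u$, the first integration gives $1$, and $\lambda_+-\lambda_-=\lambda$. This proves (ii). \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 2.} Fix a small $\epsilon>0$, put $R_1=\omega^{-1/3-\delta/2}$, and split Eq.~(\ref{dec}) according to $R$. Distances $R<\epsilon\omega^{-1/3}$ contribute at most $C\epsilon\omega^{2/3}$, because $m_{xy}\le C$. By Lemma 3(i), distances $\epsilon^{-1}\omega^{-1/3}<R\le R_1$ contribute at most $C\epsilon\omega^{2/3}+C\omega^{2/3+\delta/2}$.

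For $R>R_1$ we return to Eq.~(\ref{M}) and use $w_{\mu\nu}\le\sum_n\varphi_\mu(n)^2\varphi_\nu(n)^2$. For each $n$, one of $x,y$ is farther than $R_1/2$ from $n$. Hence
\[
\sum_{y-x>R_1}\Delta_{\mu\nu}^2\le2\sum_{|x-n|>R_1/2}\big[\varphi_\mu(x)^2+\varphi_\nu(x)^2\big].
\]
In each of the two terms, sum over the other state by completeness. For a bounded interval $\mathcal J$, Eqs.~(\ref{SA}) and (\ref{decay}), together with $\min(1,\psi(x)^2)\le|\psi(x)|^s$, give
\[
\EE\sum_{E_\mu\in\mathcal J}\varphi_\mu(n)^2\varphi_\mu(x)^2\le C_s\,k(x-n)^s .
\]
These distances therefore contribute at most $C_sR_1^{1-3s}$. This is $o(\omega^{2/3})$ when $s$ is close enough to $1$.

To prove uniformity in $N$, it suffices to consider sequences with $\omega\to0$ and $N\omega^{1/3}\to\mathcal L\in[0,\infty]$. For $\mathcal L=0$ both $M_N$ and the integral in Eq.~(\ref{main}) are $O(N\omega)=o(\omega^{2/3})$. For $\mathcal L>0$, apply Lemma 3(ii) and bounded convergence to the remaining distances. There are $N-R$ pairs at distance $R$, and those near the ends are negligible. Letting $\epsilon\to0$ gives
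\[
\omega^{-2/3}M_N\to\int dE\int_0^\infty d\xi\,(1-\xi/\mathcal L)_+\,m(E,\xi).
\]
Terms with $d_1d_2=0$ have $w_\theta=0$. In the others we change variables from $(\xi,u)$ to $(\lambda,\theta)$, with
\[
\xi=\Big(\frac{2d_1d_2}{\lambda\sin\theta}\Big)^{1/3},\qquad d\xi\,du=\frac{\xi\,d\lambda\,d\theta}{3\sin\theta}.
\]
The limit becomes $\int_0^1\mathcal L\,\Phi(\lambda\mathcal L^3)\,d\lambda$, read as $\frac32A$ for $\mathcal L=\infty$. It is continuous in $\mathcal L\in[0,\infty]$, because Eq.~(\ref{decay}) bounds $\langle d^{1/3}\rangle_E$. This proves Eq.~(\ref{main}) and $A<\infty$.

The two limits of $\Phi$ follow by dominated convergence, since $r(1-r)_+$ is bounded and vanishes for small $X$ at fixed $d_1,d_2,\theta$. The formula for $\eta\equiv1$ uses $\int_0^\pi\sin^{2/3}\theta\,d\theta=3\sqrt\pi\,\Gamma(5/6)/\Gamma(1/3)$.

Finally, $A>0$ if $d\ne0$ with positive probability. To check this, put $\Lambda=\{\ell_0<|n|\le\ell\}$ and $\hat\psi_j=\delta_j-G_\Lambda T\delta_j$ for $|j|\le\ell_0$. By Eq.~(\ref{decay}) we can fix $\ell_0$ and $K_0$, independently of $\ell$, so that with probability at least $1/2$ one has $\|\hat\psi_0-\delta_0\|_1\le1/4$ and $\|\hat\psi_j\|_1\le K_0$ for all $j$. Now
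\[
\psi_0^\ell=\hat\psi_0+\sum_{0<|j|\le\ell_0}\psi_0^\ell(j)\,\hat\psi_j .
\]
On the event just described, the coefficients solve a linear system with a bounded right-hand side, whose matrix is $\operatorname{diag}(V_j)$ plus a bounded matrix. If these $V_j$ all exceed a large constant, which is an independent event of positive probability, the coefficients are so small that $\sum_n\psi_0^\ell(n)\ge1/2$. The resulting probability bound is uniform in $\ell$ and passes to $\Psi_E$. \hfill$\square$

\medskip
The two theorems can be compared without knowing any amplitude. The ratio $M_N(2\omega)/M_N(\omega)$ tends to $4$ at fixed $N$, as for Wigner-Dyson statistics. It tends to $2^{2/3}$ when $N^3\omega\to\infty$, which is below even the Poisson value $2$. For the Debye density $S\propto\omega^3$, the raw fluorescence scales as $\omega^4$ in the first regime and as $\omega^{8/3}$ in the second. A dip next to the laser line is present in both.

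The following order-of-magnitude estimate is not part of the theorems. Take $N=1000$, $J=600$~cm$^{-1}$, and a localization size $N^*=28$, as in Ref.~\cite{MMK}, and put $d_1d_2\sim N^*$. Resonant partners are then farther apart than $N^*$ for $\omega\lesssim2J/N^{*2}\approx1.5$~cm$^{-1}$. The repulsion hole opens only below $2JN^*/N^3\approx3\times10^{-5}$~cm$^{-1}$. This is far below the radiative width of about $0.2$~cm$^{-1}$, at which the rate equations themselves cease to apply. Our results are thus compatible with the depletion observed in Ref.~\cite{Augulis} on the scale of the $s$--$p$ splitting. Within the model, they rule out its extrapolation to zero spacing in a long aggregate.

Some questions remain. The identification of $P_N$ with the fluorescence holds at zero temperature and to first order in the phonon scattering. We have no rate for the error in Eq.~(\ref{main}). We have also not determined how $c_N$ grows with $N$, or whether $\Phi$ itself is linear at the origin.

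In summary, we have found the exact small-spacing laws of the level statistics probed by fluorescence line narrowing in a disordered dipolar chain. Every aggregate of three or more molecules shows linear repulsion, with the slope given by Eq.~(\ref{cN}). In long aggregates the repulsion hole shrinks as $J/N^3$, and resonant pairs produce an $\omega^{-1/3}$ enhancement above it. Its amplitude, Eq.~(\ref{A}), is fixed by the dipoles and participation ratios of single localized states.

The long-chain result reaches beyond Gaussian disorder. The proof of Theorem 2 uses only that the site-energy density is bounded, continuous, and positive, so it also covers Lorentzian disorder, for example. It also holds at all excitation energies, inside the band as well as in the Lifshits tail.

\end{document}
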